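\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ri}{{\rm i}}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
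\numberwithin{equation}{section}

\title{Traveling Gap Solitons in the Two Dimensional Periodic Nonlinear Schr\"odinger Equation over Exponentially Long Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Gap solitons are constructed which cross a two dimensional periodic structure of finite contrast at an $O(1)$ velocity. The model is the periodic nonlinear Schr\"odinger equation (PNLS) with a potential $V+\eps W$, where $V$ has a conical point isolated in frequency and $W$ opens a gap at this point. Deep honeycomb potentials are an example. The envelope equations are shown to have solitary waves for every velocity vector shorter than the slope of the cone. Each wave is followed by an exact finite energy solution of the PNLS, with relative error $O(\eps)$, for times of order $\eps^{-2}$. For a dense set of velocities, namely all lattice directions with countably many speeds removed, this holds for times $e^{b/\eps}$. No spectral stability of the wave is assumed. The proof also covers finite band potentials in one dimension.
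\end{abstract}

\section{Introduction}

A pulse whose frequency lies in a spectral gap of a periodic medium can be held together by nonlinearity. For the transport of such gap solitons two questions matter: which velocities are available, and for how long the pulse keeps its shape. We study both for the periodic nonlinear Schr\"odinger equation (PNLS)
\begin{equation}\label{E:PNLS}
\ri\pa_tu+\Delta u-(V(x)+\eps W(x))u-\sigma|u|^2u=0,\qquad x\in\R^n,\quad n\in\{1,2\},
\end{equation}
where $V$ and $W$ are real, bounded and periodic, $\sigma\in\R\setminus\{0\}$, and $0<\eps\ll1$.

In \emph{one dimension} and for small contrast ($V=0$) the envelopes obey coupled mode equations, which have explicit moving solitary waves \cite{AW}. Corresponding solutions of the PNLS with small tails exist on large finite spatial intervals \cite{PS}. Dohnal \cite{D} found the same mechanism at finite contrast, in gaps that open from transversal band crossings of a finite band potential. He derived generalized Coupled Mode Equations (gCMEs), computed their solitary waves, and tested the approximation numerically on times $O(\eps^{-1})$. Error estimates on that time scale are proved in \cite{DH,Da}, and exact standing waves are constructed in \cite{BDDT}. Longer times have been reached for modulating pulses of nonlinear wave equations, where the speed of propagation is finite: exponentially long ones in homogeneous media \cite{GS} and, under a spectral assumption, polynomially long ones in periodic media \cite{DPS}.

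In \emph{higher dimensions} the existence of moving gap solitons was left open in \cite{D}. Wave packets with a single carrier move at the group velocity, but their frequency lies in a band \cite{DR}. Dohnal and Wahlers justified coupled mode equations on times $O(\eps^{-1})$ and constructed standing solitary waves \cite{DW1,DW2}. They asked for a family with an open set of velocities, and found no spectral gap in the moving frame for the systems they examined. For honeycomb potentials the envelopes satisfy nonlinear Dirac equations, justified on times $O(\eps^{-1})$ in \cite{AS}. Standing waves of the massive version are obtained in \cite{BC}. Moving solitons of a related Dirac model are considered in the physics paper \cite{SM}.

In this paper we show that gaps opened from conical points carry such a family in two dimensions, and we extend the time of validity from $\eps^{-1}$ to $e^{b/\eps}$ (Theorem \ref{T:main}). The pulse has width $O(\eps^{-1})$, so it travels over exponentially many widths.

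The main difficulty is that the energy is indefinite in a gap and the solitary wave may be unstable. Gronwall's lemma then stops at time $\eps^{-2}$, even if the residual is exponentially small. To go further we select the initial data by solving a problem in space and time. This needs only a polynomial bound on a Floquet resolvent near one point. The tools we borrow are a Fourier cutoff of the profile, as in \cite{BF}, Krein signature, positive commutators \cite{M}, exponential weights \cite{CT}, and the idea of G\'erard and Nier \cite{GN} of obtaining a positive commutator from a stratification of the band structure.

Sec.~\ref{S:bloch} gives the spectral assumptions and examples. Sec.~\ref{S:asymp} introduces the gCMEs and states the theorem, and Sec.~\ref{S:CME} constructs their solitary waves. In Sec.~\ref{S:profile} these are corrected to profiles with exponentially small residual. The resolvent bound is proved in Sec.~\ref{S:lin}, and Sec.~\ref{S:long} completes the proof.

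\section{Review of Bloch Waves and Conical Points}\label{S:bloch}

\subsection{Spectral Problem}
Let $\Lambda\subset\R^n$ be the period lattice of $V$ and $W$, and $\Lambda^*$ its dual. The spaces $L^2_k$ and $H^2_k$ consist of functions with $\phi(x+\xi)=e^{\ri k\cdot\xi}\phi(x)$ for $\xi\in\Lambda$, normed over one cell. We write $H=-\Delta+V$, $D=-\ri\nabla$ and $\la\eta\ra=(1+|\eta|^2)^{1/2}$. Inner products are linear in the first argument, and $(\cdot,\cdot)=\Re\la\cdot,\cdot\ra$. Constants $C$ do not depend on $\eps$. We assume the following.
\begin{itemize}
\item[(H1)] $\omega_0$ is a double eigenvalue of $H$ on $L^2_{k_0}$, with orthonormal eigenfunctions $\phi_1,\phi_2$. With $\Phi A:=A_1\phi_1+A_2\phi_2$, the $2\times2$ matrices $M(\eta):=\Phi^*(2\eta\cdot D)\Phi$ and $M_0:=\Phi^*W\Phi$ satisfy, for some $c_g,\kappa>0$,
\[M(\eta)^2=c_g^2|\eta|^2,\qquad M_0^2=\kappa^2,\qquad M(\eta)M_0+M_0M(\eta)=0 .\]
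\item[(H2)] $\omega_0$ is an eigenvalue of $H$ on $L^2_k$ only for $k\in\pm k_0+\Lambda^*$. Moreover, $4k_0\in\Lambda^*$ only if $2k_0\in\Lambda^*$.
\end{itemize}
For a velocity $v\in\R^n$ with $|v|<c_g$ and for $\Omega\in\R$ put
\begin{gather*}
P_\pm(k):=(D+k)^2+V-\omega_0\mp v\cdot k\quad\text{on }L^2_{\pm k_0},\\
\cD(\eta):=M(\eta)+M_0-v\cdot\eta-\Omega .
\end{gather*}
Complex conjugation transforms $P_+(-k)$ into $P_-(k)$. The eigenvalues of $\cD(\eta)$ are $\Omega_\pm(\eta)-\Omega$, where
\[\Omega_\pm(\eta)=\pm\sqrt{c_g^2|\eta|^2+\kappa^2}-v\cdot\eta,\qquad \min\Omega_+=-\max\Omega_-=\kappa_v:=\kappa\sqrt{1-|v|^2/c_g^2}.\]
Hence $(-\kappa_v,\kappa_v)$ is a gap in the moving frame, and $|\cD(\eta)^{-1}|\le C\la\eta\ra^{-1}$ if $|\Omega|<\kappa_v$.

\begin{lemma}\label{L:symb}
Let $r_0>0$ and $|\Omega|+r_0<\kappa_v$. There is $\delta>0$ such that for small $\eps$, $|\eps\eta|\le\delta$ and complex $|\zeta|\le r_0$ the operator $\cT_\eps(\eta,\zeta):=\eps^{-1}P_+(\eps\eta)+W-\Omega+\zeta$ is invertible, and
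\[\|\cT_\eps(\eta,\zeta)^{-1}-\Phi(\cD(\eta)+\zeta)^{-1}\Phi^*\|_{L^2_{k_0}\to H^2_{k_0}}\le C\eps .\]
Moreover, $P_\pm(k)$ are invertible for $0<|k|\le\delta$.
\end{lemma}
\begin{proof}
We have $\cT_\eps=\eps^{-1}(H-\omega_0)+O(\la\eta\ra)$ from $H^2_{k_0}$ to $L^2_{k_0}$. Split along $\mathrm{Ran}\,\Phi$ and its orthogonal complement. The block on the complement has an inverse of size $O(\eps)$, and the off-diagonal blocks are $O(\la\eta\ra)$. The Schur complement is therefore $\cD(\eta)+\zeta+O(\eps\la\eta\ra^2)$. For small $\delta$ its inverse is $(\cD(\eta)+\zeta)^{-1}+O(\eps)=O(\la\eta\ra^{-1})$. The other three blocks of $\cT_\eps^{-1}$ are then $O(\eps)$. For $P_+(k)$ the Schur complement is $M(k)-v\cdot k+O(|k|^2)$, which is invertible because $|v|<c_g$.
\end{proof}

We decrease $\delta$ so that $4\delta<|G|$ for all $G\in\Lambda^*\setminus\{0\}$. The lemma with $v=0$, complex conjugation and (H2) show that for each $\kappa'<\kappa$ and small $\eps$ the interval $\omega_0+\eps[-\kappa',\kappa']$ lies in a gap of $H+\eps W$ on $L^2(\R^n)$.

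\subsection{Finite Band and Honeycomb Potentials}\label{S:ex}
For $n=1$ the setting of \cite{D} satisfies (H1) and (H2) whenever the coupling coefficient there is nonzero. Indeed, in the basis of \cite{D} we have $M(\eta)=c_g\eta\,\mathrm{diag}(1,-1)$. The two diagonal entries of $M_0$ are equal, and are removed by adding a constant to $W$. Also $2k_0\in\Lambda^*$, and the frequency determines the quasimomentum up to sign.

For $n=2$ let $V$ be a smooth honeycomb potential: it is periodic on the triangular lattice, even, and invariant under the rotation $R$ by $2\pi/3$. Take $V$ to be a sum of sufficiently deep atomic wells of the class in \cite{FLW}. By Theorem 6.1 and Corollary 10.2 of \cite{FLW}, the two lowest bands meet in Dirac points at the vertices $\pm k_0$ of the Brillouin zone, and attain the Dirac frequency $\omega_0$ nowhere else. Since $3k_0\in\Lambda^*$, (H2) holds. At a Dirac point one has, see \cite{FW}, $\phi_2(x)=\overline{\phi_1(-x)}$, $\phi_1(R^{-1}x)=e^{2\pi\ri/3}\phi_1(x)$ and
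\[M(\eta)=\begin{pmatrix}0&\overline{\lambda_\sharp}(\eta_1+\ri\eta_2)\\ \lambda_\sharp(\eta_1-\ri\eta_2)&0\end{pmatrix},\qquad\lambda_\sharp\neq0 .\]
For odd $W$ the substitution $x\to-x$ gives $M_0=\mathrm{diag}(\kappa_1,-\kappa_1)$ with $\kappa_1=\int W|\phi_1|^2$. So (H1) holds whenever $\kappa_1\ne0$.

Such $W$ exist. The choice $W=|\phi_1|^2-|\phi_2|^2$ gives $\kappa_1=\frac12\int W^2$, so we only need $|\phi_1|\not\equiv|\phi_2|$. Choose $\xi\in\Lambda$ with $e^{\ri k_0\cdot\xi}=e^{-2\pi\ri/3}$ and solve $x_0-R^{-1}x_0=\xi$. The rotation about $x_0$ fixes $\phi_1$ and multiplies $\phi_2$ by a nontrivial cube root of unity. By unique continuation both functions vanish to finite order at $x_0$, and their leading Taylor polynomials are harmonic. Thus the order of $\phi_1$ is divisible by $3$ and that of $\phi_2$ is not.

\section{Asymptotics of Gap Solitons in Narrow Gaps}\label{S:asymp}

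Inserting $\sqrt\eps\,e^{-\ri\omega_0t}\sum_jA_j(\eps x,\eps t)\phi_j(x)$ in \eqref{E:PNLS} and projecting the terms of order $\eps^{3/2}$ on $\phi_1,\phi_2$ gives the gCMEs
\[\ri\pa_TA=M(D_X)A+M_0A+\cN(A),\qquad \cN(A):=\sigma\Phi^*(|\Phi A|^2\Phi A).\]
For $n=1$ this is the system of \cite{D}. A \emph{solitary wave} is a solution $e^{-\ri\Omega T}A(X-vT)$ with $0\ne A\in H^2(\R^n;\C^2)$, that is,
\begin{equation}\label{E:CME}
\cD(D)A+\cN(A)=0 .
\end{equation}
Write $\pa_0A:=\ri A$. The functions $\pa_0A,\dots,\pa_nA$ are linearly independent over $\R$, as the Fourier transform shows. The wave is \emph{nondegenerate} if they span the kernel of the real linear operator $\cD(D)+\cN'(A)$ in $H^2$. Put $\omega:=\omega_0+\eps\Omega$ and
\[u_{\rm app}(x,t):=\sqrt\eps\,e^{-\ri\omega t}\sum_{j=1}^2A_j(\eps(x-vt))\phi_j(x).\]
If $|\Omega|<\kappa_v$, then $\omega$ lies in the gap of $H+\eps W$ for small $\eps$.

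\begin{theorem}\label{T:main}
Assume (H1), (H2) and $|v|<c_g$.
\begin{itemize}
\item[(i)] There is $\mu_0>0$ such that for $0<\mu<\mu_0$ equation \eqref{E:CME} with $\Omega=-\mathrm{sign}(\sigma)(\kappa_v-\mu^2)$ has a nondegenerate solitary wave.
\item[(ii)] Let $A$ be any nondegenerate solitary wave with $|\Omega|<\kappa_v$. There are $b,C,\eps_0>0$ such that for $0<\eps<\eps_0$ and $t_\eps=b\eps^{-2}$ equation \eqref{E:PNLS} has a solution $u\in C([-t_\eps,t_\eps];H^2(\R^n))$ with
\begin{equation}\label{E:est}
\|u(t)-u_{\rm app}(t)\|_{L^\infty}\le C\eps^{3/2},\qquad\|u(t)-u_{\rm app}(t)\|_{H^2}\le C\eps^{(3-n)/2}
\end{equation}
for all $|t|\le t_\eps$.
\item[(iii)] For each primitive vector $\ell\in\Lambda$ there is an at most countable set $\mathcal S_\ell$, depending only on $V,k_0,\omega_0$ and $\ell$, with the following property. If $v=s\ell$ with $s>0$ and $s\notin\mathcal S_\ell$, then (ii) holds with $t_\eps=e^{b/\eps}$.
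\end{itemize}
\end{theorem}

Both errors in \eqref{E:est} are $O(\eps)$ relative to $u_{\rm app}$. The velocities in (iii) are dense in $\{|v|<c_g\}$. By Sec.~\ref{S:ex} the theorem applies to deep honeycomb potentials, for either sign of $\sigma$.

\begin{remark}
The symbols in \cite{DW1} have the form $\mathrm{diag}((v_j-v)\cdot\eta)$ plus a constant Hermitian matrix. If such a symbol is invertible for all $\eta\in\R^2$, its number of positive eigenvalues is constant. For large $\eta$ in a generic direction, and $v\ne v_j$ for all $j$, this is the number of $j$ with $(v_j-v)\cdot\eta>0$. That number changes as $\eta$ rotates, unless $v$ lies on a line through two distinct $v_j$. Diagonal systems thus never have a gap for an open set of velocities. A cone avoids this obstruction.
\end{remark}

\section{Construction of Solutions to the Generalized Coupled Mode Equations}\label{S:CME}

The next lemma is used here and in Sec.~\ref{S:profile}.

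\begin{lemma}\label{L:IFT}
Let $Y$ be a real Banach space with a continuous inner product, $N:Y\to Y$ a continuous cubic polynomial, and $G_0$ a bounded operator. Let $U_0+G_0N(U_0)=0$ and $h_0,\dots,h_n\in Y$. Assume that $G_0N'(U_0)$ is compact and that
\begin{equation}\label{E:bord}
w+G_0\Big(N'(U_0)w-\sum\nu_jh_j\Big)=0,\qquad(w,h_j)=0\quad(0\le j\le n)
\end{equation}
has only the solution $(w,\nu)=0$ in $Y\times\R^{n+1}$. If $\|G-G_0\|$ is small, there are $U$ and $\nu$ with
\[U+G\Big(N(U)-\sum\nu_jh_j\Big)=0,\qquad\|U-U_0\|+|\nu|\le C\|G-G_0\| .\]
System \eqref{E:bord} with $(G,U)$ in place of $(G_0,U_0)$ again has only the zero solution.
\end{lemma}
\begin{proof}
Add the equations $(U-U_0,h_j)=0$. The derivative in $(U,\nu)$ is the operator in \eqref{E:bord}. It is a compact perturbation of the identity and is injective, hence invertible. Apply the implicit function theorem with $G$ as parameter.
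\end{proof}

In both applications the equation has the form $F(U)=0$, where $F$ is the gradient of a functional invariant under phase shifts and translations. Therefore
\begin{equation}\label{E:Noether}
(F(U),\pa_jU)=0\qquad\text{for all }U\text{ and }0\le j\le n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}(i)]
We bifurcate from the edge of the gap, as is done for standing waves in \cite{BC,DW2}. Let $\sigma<0$. The function $\Omega_+$ has a unique minimum point $\eta_v$, with positive definite Hessian $\Omega_+''$, and grows linearly at infinity. Let $\bp$ be a unit eigenvector of $\cD(\eta_v)$ for the upper eigenvalue. With $A(X)=\mu e^{\ri\eta_v\cdot X}a(\mu X)$ equation \eqref{E:CME} becomes
\[a+G_\mu(D)\cN(a)=0,\qquad G_\mu(\eta):=\mu^2\cD(\eta_v+\mu\eta)^{-1}.\]
Put $G_0(\eta):=(1+\frac12\eta\cdot\Omega_+''\eta)^{-1}\bp\bp^*$. The lower band contributes $O(\mu^2)$ to $G_\mu$. For $|\mu\eta|\ge1$ both symbols are $O(\mu^2)$. For $|\mu\eta|\le1$, Taylor expansion of $\Omega_+$ and of its eigenprojection gives
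\[|G_\mu-G_0|\le C\big(\mu|\eta|^3\la\eta\ra^{-4}+\mu|\eta|\la\eta\ra^{-2}+\mu^2\big).\]
Hence $\|G_\mu(D)-G_0(D)\|\le C\mu$ on $Y=H^2$.

At $\mu=0$ we have $a=\alpha\bp$, where
\[\alpha-\tfrac12\nabla\cdot\Omega_+''\nabla\alpha=|\sigma|\,\|\Phi\bp\|_{L^4}^4\,|\alpha|^2\alpha .\]
After a linear change of variables this is the focusing cubic equation. It has a positive ground state $\alpha_0$, and the kernel of its linearization is spanned by $\pa_0\alpha_0,\dots,\pa_n\alpha_0$ \cite{K,W}.

Take $U_0=\alpha_0\bp$ and $h_j=\pa_jU_0$. The operator $G_0\cN'(U_0)$ is compact, since $G_0$ gains two derivatives and $\alpha_0$ decays. In \eqref{E:bord} we have $w=\alpha\bp$, and the linearized scalar operator maps $\alpha$ to $\sum\nu_j\pa_j\alpha_0$. This operator is symmetric, so pairing with its kernel gives $\nu=0$. The constraints then give $w=0$.

Lemma \ref{L:IFT} yields $a=U_0+O(\mu)$ with $G_\mu(D)^{-1}a+\cN(a)=\sum\nu_jh_j$. The matrix $(h_i,\pa_ja)$ is close to an invertible Gram matrix, so \eqref{E:Noether} forces $\nu=0$. By the last statement of the lemma the kernel of the linearization at $a$ has dimension at most $n+1$. This proves nondegeneracy.

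For $\sigma>0$ use the maximum of $\Omega_-$. Then $G_0$ changes sign, and the limit equation is again focusing.
\end{proof}

\section{A Profile with Exponentially Small Residual}\label{S:profile}

From now on $A$ is a fixed nondegenerate solitary wave with $|\Omega|<\kappa_v$. For $U(X,y)=\int\hat U(\eta,y)e^{\ri\eta\cdot X}d\eta$ with $\hat U(\eta)\in H^2_{k_0}$, define the space $\cA$ by
\[\|U\|_\cA^2:=\int\la\eta\ra^4e^{2\rho|\eta|}\big(\|\hat U\|^2_{H^2_{k_0}}+\|\nabla_\eta\hat U\|^2_{H^2_{k_0}}\big)d\eta .\]
Since $\la\eta\ra^{-2}\in L^2(\R^n)$, Young's inequality shows that $N(U):=\sigma|U|^2U$ is a continuous cubic polynomial on $\cA$. It also gives, for $B=U_1U_2$ or $B=U_1\overline{U_2}$,
\begin{equation}\label{E:B}
\sum_{|\alpha|\le2}\int e^{\rho|\eta|}\|\pa_\eta^\alpha\hat B(\eta)\|_{L^\infty}d\eta\le C\|U_1\|_\cA\|U_2\|_\cA .
\end{equation}
In particular $|B(X,y)|\le C\la X\ra^{-2}$.

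Let $\|g\|_*$ be the norm of $H^6(\R^n;H^2_{k_0})$, so that $\|g\|_*\le C\|g\|_\cA$. Put $g^\eps(x,t):=g(\eps(x-vt),x)$. A unit box in $X$ contains $O(\eps^{-n})$ cells. Sobolev's embedding in $X$ on each box therefore gives, for $j\le2$, every $t$ and every cell,
\begin{equation}\label{E:trace}
\|\pa_t^jg^\eps(t)\|_{H^2(\R^n)}\le C\eps^{-n/2}\|g\|_*,\qquad\|\pa_t^jg^\eps(t)\|_{H^2(\rm cell)}\le C\|g\|_* .
\end{equation}

\begin{lemma}
For small $\rho>0$ the functions $\Phi A$ and $\Phi\pa_jA$ belong to $\cA$.
\end{lemma}
\begin{proof}
Let $\theta=e^{\rho\min(|\cdot|,L)}$. From \eqref{E:CME} and the boundedness of $\cD(D)^{-1}$,
\[\|\theta A\|_{L^2}\le C\|\theta|A|^3\|_{L^2}+C\rho\|\theta A\|_{L^2}.\]
Since $A\to0$ at infinity, $\|\theta A\|_{L^2}$ is bounded uniformly in $L$ for small $\rho$. So $\hat A$ is bounded and lies in $H^2$.

Next let $p(\rho)=\|\theta\hat A\|_{L^1}$. The weight is submultiplicative and $|\cD(\eta)^{-1}|\le C\la\eta\ra^{-1}$. Splitting the integral at $|\eta|=K$ gives $p(\rho)\le e^{\rho K}p(0)+CK^{-1}p(\rho)^3$. Fix $K$ large. By continuity in $\rho$, we have $p(\rho)<3p(0)$ for $\rho\le K^{-1}\ln2$, uniformly in $L$. Thus $\hat A$ decays exponentially in $L^1$, and hence in $L^2$. Interpolation with $\hat A\in H^2$ gives exponential decay of $\nabla\hat A$ in $L^2$. Decreasing $\rho$ absorbs polynomial factors.
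\end{proof}

Write $\cT_\eps(\eta)=\cT_\eps(\eta,0)$ and $F(U):=\cT_\eps(D_X)U+N(U)$.

\begin{proposition}\label{P:profile}
There is $b_0>0$ such that for small $\eps$ there is $U\in\cA$, with $\hat U$ supported in $|\eps\eta|\le\delta$, satisfying
\[\|U-\Phi A\|_\cA\le C\eps,\qquad\|F(U)\|_*\le Ce^{-b_0/\eps}.\]
\end{proposition}
\begin{proof}
Let $\chi$ be smooth, supported in $|k|\le\delta$ and equal to $1$ for $|k|\le\delta/2$. Put $G_\eps(\eta)=\chi(\eps\eta)\cT_\eps(\eta)^{-1}$ and $G_0(\eta)=\Phi\cD(\eta)^{-1}\Phi^*$. Lemma \ref{L:symb} and $G_0=O(\la\eta\ra^{-1})$ give $G_\eps-G_0=O(\eps)$ uniformly in $\eta$. The same holds for the gradients, because
\[\nabla\cT_\eps^{-1}=-\cT_\eps^{-1}(2D+2\eps\eta-v)\cT_\eps^{-1},\qquad\nabla G_0=-G_0(2D-v)G_0 .\]
Hence $\|G_\eps-G_0\|_{\cA\to\cA}\le C\eps$.

We apply Lemma \ref{L:IFT} in $\cA$, with the $L^2$ inner product, $U_0=\Phi A$ and $h_j=\pa_jU_0$. If $\hat A$ and $\cD^{-1}$ are replaced by $C_c^\infty$ functions, then $G_0N'(U_0)$ has a smooth, compactly supported kernel in $\eta$, of finite rank in $y$. Such operators are compact and approximate $G_0N'(U_0)$ in norm. In \eqref{E:bord} we have $w=\Phi w_0$ with $(\cD+\cN'(A))w_0=\sum\nu_j\pa_jA$. As before, symmetry gives $\nu=0$, and nondegeneracy gives $w=0$.

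The resulting $U$ satisfies
\[F(U)=\sum\nu_jh_j+(1-\chi(\eps D_X))\Big(N(U)-\sum\nu_jh_j\Big).\]
The last bracket is bounded in $\cA$, so the last term is $O(e^{-b_0/\eps})$ in $\|\cdot\|_*$ for any $b_0<\rho\delta/2$. Now \eqref{E:Noether} gives $|\nu|\le Ce^{-b_0/\eps}$.
\end{proof}

The function $e^{-\ri\omega t}\tilde u$ solves \eqref{E:PNLS} if and only if
\[\cE(\tilde u):=(-\ri\pa_t+H+\eps W-\omega)\tilde u+\sigma|\tilde u|^2\tilde u=0 .\]
Set $u_*:=\sqrt\eps\,U^\eps$ and $r:=\cE(u_*)=\eps^{3/2}F(U)^\eps$. By \eqref{E:trace}, $e^{-\ri\omega t}u_*$ satisfies \eqref{E:est} for all $t$. It remains to find an exact solution exponentially close to it in $H^2$.

\section{Linearization about the Moving Profile}\label{S:lin}

In this section $v=s\ell$, where $\ell\in\Lambda$ is primitive and $s>0$.

\subsection{The Floquet Operator}
Let $\mathcal H_\pm$ be the space of functions with
\[w(x+\ell,t+1/s)=e^{\pm\ri k_0\cdot\ell}w(x,t),\]
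normed in $L^2(\R^n\times(0,1/s))$. Then $u_*,r\in\mathcal H_+$. Put $\Gamma=\{G\in\Lambda^*:G\cdot\ell=0\}$ and $\cC=\R^n/\Gamma$, which is a line for $n=1$ and a cylinder for $n=2$. By Plancherel's theorem in $t$ and $\xi$, the Bloch transform
\[\hat w(k,x)=\mathrm{const}\sum_{\xi\in\Lambda/\Z\ell}\int_\R e^{-\ri k\cdot(x+\xi-vt)\mp\ri k_0\cdot\xi}\,w(x+\xi,t)\,dt\]
is unitary from $\mathcal H_\pm$ onto $L^2(\cC;L^2_{\pm k_0})$. Here $\hat w(k+G)=e^{-\ri G\cdot x}\hat w(k)$ for $G\in\Gamma$. The transform takes $\mp\ri\pa_t+H-\omega_0$ to $P_\pm(k)$, and $X:=\eps(x-vt)$ to $\ri\eps\nabla_k$. Multiplication by $B^\eps$ becomes $\int\hat B(\eta)\hat w(k-\eps\eta)d\eta$.

On $\mathcal H_+\oplus\mathcal H_-$ define
\begin{gather*}
\cL(z):=\mathrm{diag}(P_+,P_-)+\eps(W-\Omega)+\eps\cB+z\Sigma,\qquad\Sigma:=\mathrm{diag}(1,-1),\\
\cB:=B^\eps,\qquad B:=\sigma\begin{pmatrix}2|U|^2&U^2\\ \overline U^2&2|U|^2\end{pmatrix}.
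\end{gather*}
The operator $\cL(0)$ is self-adjoint. It is the linearization of $\cE$ at $u_*$, acting on $(w,\overline w)$.

\begin{proposition}\label{P:res}
Let $s\notin\mathcal S_\ell$, the set defined in Lemma \ref{L:speed}. There are $m,b_1,r_1,C>0$ with the following property. For small $\eps$ and each $\gamma_0\in[e^{-b_1/\eps},\eps^2]$ there is $\gamma\in[\gamma_0,2\gamma_0]$ such that
\[\|\cL(z)^{-1}\|\le C\gamma^{-m}\qquad\text{for }|z|\le r_1\eps,\quad|\Im z|=\gamma .\]
\end{proposition}

Let $\cR_\pm:=\{k\in\cC:\ker P_\pm(k)\neq0\}$ be the resonant sets. They are closed, and $0$ is an isolated point of each by Lemma \ref{L:symb}. Since $H$ is bounded below, there is $C_0>0$ such that $P_\mp(k)\ge1$ for $\pm v\cdot k\ge C_0$. In particular $\cR_+\cap\cR_-$ is compact. We use a positive commutator where both components are resonant, Krein signature where only one is, and the gCMEs near $k=0$.

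\subsection{Choice of the Speed}
Let $Q(k):=\mathrm{diag}(P_+(k),-P_-(k))$, and let $\Pi(k)$ be the orthogonal projection on $\ker Q(k)$. We call $k$ \emph{regular} if there is $\be\in\R^n$ with
\begin{equation}\label{E:reg}
\Pi(k)\,(\be\cdot\nabla_kQ)(k)\,\Pi(k)\ge\Pi(k).
\end{equation}
This says that all resonant waves at $k$ leave the pulse in a common direction. Points outside $\cR_+\cup\cR_-$ are trivially regular.

\begin{lemma}\label{L:speed}
For $s$ outside an at most countable set $\mathcal S_\ell$, every $k\in(\cR_+\cap\cR_-)\setminus\{0\}$ is regular.
\end{lemma}
\begin{proof}
View $P_\pm=(D+k)^2+V-\omega_0\mp s\,\ell\cdot k$ as functions of $(s,k)$. Locally, a Schur complement reduces $P_\pm$ to analytic matrices with the same kernel dimension. So the sets on which $\dim\ker P_+$ and $\dim\ker P_-$ take given values are semianalytic. A semianalytic set is a countable union of connected analytic submanifolds \cite{BM}. On each of these, either the function $s$ is constant, or its critical points form an analytic subset of lower dimension, which we decompose in the same way. We end with countably many manifolds covering all $(s,k)$. On each of them both kernel dimensions are constant, and $s$ is either constant or has no critical point. Let $\mathcal S_\ell$ be the set of the constant values.

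Let $s\notin\mathcal S_\ell$ and $k\in(\cR_+\cap\cR_-)\setminus\{0\}$. There is a smooth curve $s'\mapsto(s',k(s'))$ through $(s,k)$ along which the kernel dimensions are constant, so that $\Pi$ is smooth along it. We differentiate $Q\Pi=0$ and use $\pa_sQ=-\ell\cdot k$. This gives
\[\Pi\,(\dot k\cdot\nabla_kQ)\,\Pi=(\ell\cdot k)\,\Pi .\]
If $\ell\cdot k\ne0$, take $\be=\dot k/(\ell\cdot k)$. If $\ell\cdot k=0$, then (H2) shows that modulo $\Lambda^*$ the point $k$ lies in both $\{0,-2k_0\}$ and $\{0,2k_0\}$. Hence $k\in\Lambda^*$, and so $k\in\Gamma$. This means $k=0$ in $\cC$, which was excluded.
\end{proof}

\subsection{Estimate near Regular Points}
For $S\subset\cC$ let $1_S$ be the cutoff to $k\in S$. We call $S$ \emph{controlled} if there are $C,\lambda>0$ such that
\begin{equation}\label{E:ctrl}
\|1_Sw\|\le C\gamma^{-1}\big(\|\cL(z)w\|+e^{-\lambda/\eps}\|w\|\big)
\end{equation}
for all small $\eps$, all $|z|\le\eps$ with $\gamma=|\Im z|>0$, and all $w$ in the domain of $\cL$. Finite unions of controlled sets are controlled.

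\begin{lemma}\label{L:Mourre}
Every regular point $k_*$ has a controlled neighborhood.
\end{lemma}
\begin{proof}
Take $\be$ from \eqref{E:reg} and put
\[Z=\be\cdot X,\qquad Q_1=\be\cdot\nabla_kQ,\qquad Q_\eps=Q+\eps\Sigma(W-\Omega)+\Re z .\]
In the variables $(x,t)$ we have $Q=-\ri\pa_t+\Sigma(H-\omega_0)$ and $Q_1=2\Sigma\,\be\cdot D-\be\cdot v$.

\emph{Step 1: the fibers.} We have $\|(1-\Pi(k_*))h\|_{H^2}\le C\|Q(k_*)h\|$. Together with \eqref{E:reg} this gives $\la Q_1h,h\ra\ge\frac34\|h\|^2-C\|Qh\|^2$ at $k_*$. By perturbation there is $d_*>0$ such that, for $|k-k_*|\le2d_*$ and small $\eps$,
\begin{equation}\label{E:fiber}
\la Q_1h,h\ra\ge\tfrac12\|h\|^2-C\|Q_\eps h\|^2,\qquad\|Q_1h\|\le C(\|Q_\eps h\|+\|h\|).
\end{equation}

\emph{Step 2: a weight.} By \eqref{E:B}, $|\cB|\le C_B\la Z\ra^{-2}$. We claim that there is a smooth function $a(Z)$, bounded above and below by positive constants, with $a'=q^2$, where $\hat q$ has compact support and
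\[q\asymp\la Z\ra^{-1},\qquad|q'|+|q''|\le Cq,\qquad q^2\ge8C_B\la Z\ra^{-2}a .\]
Start from $a_0=\exp(16C_B\arctan Z)$ and $q_0=\sqrt{a_0'}$. Let $q$ be the convolution of $q_0$ with a nonnegative Schwartz approximate identity whose Fourier transform has compact support. Put $a=a_0(-\infty)+\int_{-\infty}^Zq^2$. As the approximate identity concentrates, $q/q_0$ and $a/a_0$ tend to $1$ uniformly. This proves the claim.

\emph{Step 3: a commutator estimate.} Let $\Im z=\gamma$; for $\Im z=-\gamma$ use $a(-Z)$ instead. Let $\hat\psi$ be supported in $|k-k_*|\le d_*$, and set
\[g:=\Sigma\cL(z)\psi=(Q_\eps+\ri\gamma+\eps\Sigma\cB)\psi .\]
Direct computation gives $[Q,a]=-\ri\eps\,qQ_1q$. Hence
\begin{equation}\label{E:virial}
\Im\la g,a\psi\ra=\gamma\la a\psi,\psi\ra+\tfrac\eps2\la Q_1q\psi,q\psi\ra+\eps\,\Im\la\Sigma\cB\psi,a\psi\ra .
\end{equation}
The last term is at most $\frac\eps8\|q\psi\|^2$ in modulus. Multiplication by $q$ enlarges the support in $k$ by $O(\eps)$, so \eqref{E:fiber} applies to $q\psi$.

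Moreover $[Q,q]=-\ri\eps q'Q_1-\eps^2|\be|^2\Sigma q''$, and
\[\|q'Q_1\psi\|\le C\|qQ_1\psi\|\le C(\|Q_\eps q\psi\|+\|q\psi\|).\]
Since $\gamma\le\eps$, the equation for $\psi$ gives $\|Q_\eps q\psi\|\le C(\|g\|+\eps\|q\psi\|)$. Inserting this in \eqref{E:fiber} and \eqref{E:virial}, we obtain
\[\gamma\|\psi\|^2+\eps\|\la Z\ra^{-1}\psi\|^2\le C|\la g,a\psi\ra|+C\eps\|g\|^2 .\]
So for every splitting $g=g_1+g_2$,
\begin{equation}\label{E:robust}
\gamma^{1/2}\|\psi\|+\eps^{1/2}\|\la Z\ra^{-1}\psi\|\le C\big(\gamma^{-1/2}\|g_1\|+\eps^{-1/2}\|\la Z\ra g_2\|\big).
\end{equation}

\emph{Step 4: localization with exponentially small error.} Let $\varphi:\cC\to[0,1]$ be smooth, equal to $0$ for $|k-k_*|\le d_*/2$ and to $1$ for $|k-k_*|\ge d_*$. Put $p(k)=e^{-\lambda\varphi(k)/\eps}$ and $E=p\Sigma\cB p^{-1}-\Sigma\cB$. Then
\[\widehat{Ew}(k)=\int\Sigma\hat B(\eta)\,\vartheta(k,\eta)\,\hat w(k-\eps\eta)\,d\eta,\qquad\vartheta=\frac{p(k)}{p(k-\eps\eta)}-1 .\]
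For small $\lambda$, the function $\vartheta$ and its derivatives of order at most two in $(\eps\nabla_k,\nabla_\eta)$ are bounded by $C\lambda e^{\rho|\eta|}$. Recall that $Z=\ri\eps\,\be\cdot\nabla_k$. In $(Z+\ri)E(Z+\ri)$, each derivative falling on $\hat w(k-\eps\eta)$ can be written as an $\eta$-derivative and moved to $\hat B\vartheta$ by parts. Thus \eqref{E:B} gives
\[\|\la Z\ra E\la Z\ra\|\le C\lambda .\]
The function $\psi:=(p-e^{-\lambda/\eps})w$ has the support required in Step 3, and
\[\Sigma\cL(z)\psi=\underbrace{(p-e^{-\lambda/\eps})\Sigma\cL(z)w-\eps e^{-\lambda/\eps}Ew}_{g_1}\ \underbrace{-\,\eps E\psi}_{g_2}.\]
We have $\eps^{-1/2}\|\la Z\ra g_2\|\le C\lambda\eps^{1/2}\|\la Z\ra^{-1}\psi\|$. For a small fixed $\lambda$ this is absorbed by the left side of \eqref{E:robust}. Since $p-e^{-\lambda/\eps}\ge\frac12$ for $|k-k_*|\le d_*/2$, this ball is controlled.
\end{proof}

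\subsection{Proof of Proposition \ref{P:res}}

\emph{Decomposition of $\cC$.} By Lemmas \ref{L:speed} and \ref{L:Mourre}, the compact set $(\cR_+\cap\cR_-)\setminus\{0\}$ lies in a controlled open set $O$. Put
\[F_\pm:=\big(\cR_\pm\setminus(O\cup\{0\})\big)\cup\{\pm v\cdot k\ge C_0\}.\]
The sets $F_+$, $F_-$ and $\{0\}$ are closed and disjoint, and $F_\pm$ does not meet $\cR_\mp$. Let $S_+$, $S_-$ and $S_0$ be their closed $d$-neighborhoods. For small $d\le\delta$ these have positive mutual distances, and $P_\mp(k)^{-1}$ is bounded on $S_\pm$.

The rest of $\cC$ has compact closure. Each point of this closure lies in $O$ or outside $\cR_+\cup\cR_-$, so the rest is controlled.

Let $S\in\{S_+,S_-,S_0\}$, $\psi=1_Sw$ and $g=1_S\cL(z)\psi$. Then $g=1_S\cL(z)w-\eps1_S\cB(1-1_S)w$. By \eqref{E:B}, $\cB$ couples sets at positive distance only by an exponentially small amount. Together with \eqref{E:ctrl} for the rest of $\cC$, this gives, for some $\lambda>0$,
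\begin{equation}\label{E:g}
\|g\|\le C\gamma^{-1}\big(\|\cL(z)w\|+e^{-\lambda/\eps}\|w\|\big).
\end{equation}
It remains to bound $\psi$ in terms of $g$.

\emph{The sets $S_\pm$.} On $S_+$ the second component of the equation gives $\|\psi_-\|\le C\|g\|+C\eps\|\psi\|$. Since $\cL(0)$ is self-adjoint,
\[\Im\la g,\psi\ra=\Im z\,\big(\|\psi\|^2-2\|\psi_-\|^2\big).\]
Hence $\|\psi\|\le C\gamma^{-1}\|g\|$. On $S_-$ exchange the components.

\emph{The set $S_0$.} Put $k=\eps\eta$ and $z=\eps\zeta$. The function $\hat B$ is supported in $|\eps\eta|\le2\delta$, and $4\delta<|G|$ for $0\ne G\in\Gamma$. So the convolution does not wrap around the cylinder, and we may work in $L^2(\R^n;L^2_{k_0}\oplus L^2_{-k_0})$. There the equation reads
\[(1+K_\eps(\zeta))\psi=\eps^{-1}\mathbf G_\eps(\zeta)g,\qquad K_\eps(\zeta):=\mathbf G_\eps(\zeta)B(X,y),\]
where $\mathbf G_\eps$ is the Fourier multiplier
\[1_{\{|\eps\eta|\le d\}}\,\mathrm{diag}\Big(\cT_\eps(\eta,\zeta),\ \overline{\cT_\eps(-\eta,-\bar\zeta)}\Big)^{-1}.\]
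By Lemma \ref{L:symb} and Proposition \ref{P:profile}, $K_\eps(\zeta)\to K_0(\zeta)$ in norm, uniformly for $|\zeta|\le r_0$. The limit is obtained by replacing $\cT_\eps^{-1}$ with $\Phi(\cD+\zeta)^{-1}\Phi^*$ and $U$ with $\Phi A$, and dropping the cutoff.

The operator $K_0(\zeta)$ has finite rank in $y$, and its factors decay in $\eta$ and in $X$. So it is compact. It is analytic on the connected set $\{|\zeta|<r_0\}\cup(\C\setminus\R)$ and tends to $0$ as $\zeta\to\ri\infty$. By the analytic Fredholm theorem, $1+K_0(\zeta)$ is invertible outside a discrete set.

Choose a finite rank operator $K_f$ with $\|K_0(0)-K_f\|\le\frac14$. For small $\eps$ and $|\zeta|$ we have $\|K_\eps(\zeta)-K_f\|\le\frac12$. The determinant
\[\Delta_\eps(\zeta):=\det\big(1+K_f(1+K_\eps(\zeta)-K_f)^{-1}\big)\]
is then analytic, and Cramer's rule gives $\|(1+K_\eps(\zeta))^{-1}\|\le C/|\Delta_\eps(\zeta)|$. Also $\Delta_\eps\to\Delta_0\not\equiv0$ uniformly near $0$. Let $m_0$ be the order of $\Delta_0$ at $0$. By Rouch\'e's theorem and the minimum principle there are $r_1\in(0,1]$ and points $\zeta_1,\dots,\zeta_{m_0}$, the latter depending on $\eps$, such that
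\[|\Delta_\eps(\zeta)|\ge C^{-1}\prod_{i=1}^{m_0}|\zeta-\zeta_i|\qquad\text{for }|\zeta|\le r_1 .\]
Choose $\gamma\in[\gamma_0,2\gamma_0]$ at distance at least $\gamma_0/(2m_0+2)$ from all the numbers $\eps|\Im\zeta_i|$. For $|\Im z|=\gamma$ we obtain
\[\|\psi\|\le C\eps^{-1}\gamma^{-m_0}\|g\|\le C\gamma^{-m_0-1}\|g\| .\]

\emph{Conclusion.} With $m=m_0+2$, these bounds and \eqref{E:g} give
\[\|w\|\le C\gamma^{-m}\big(\|\cL(z)w\|+e^{-\lambda/\eps}\|w\|\big).\]
The last term is absorbed if $b_1<\lambda/m$. The same estimate holds for $\cL(z)^*=\cL(\bar z)$, so $\cL(z)$ is invertible. \qed

\section{Moving Gap Solitons on Long Time Intervals}\label{S:long}

We use that $e^{-\ri t(H+\eps W)}$ is bounded on $H^2(\R^n)$, uniformly in $t$ and $\eps$. We also use that $H^2$ is an algebra, on which $u_*(t)$ is a multiplier of norm $O(\sqrt\eps)$ by \eqref{E:trace}. Local $H^2$ solutions of \eqref{E:PNLS} continue as long as their norm stays finite.

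\begin{proof}[Proof of Theorem \ref{T:main}(ii)]
Let $u(0)=u_*(0)$ and $D_0(t)=\|e^{\ri\omega t}u(t)-u_*(t)\|_{H^2}$. As long as $D_0\le\sqrt\eps$, Duhamel's formula gives
\[D_0(t)\le C\Big|\int_0^t\big(\eps D_0(t')+e^{-b_0/\eps}\big)dt'\Big| .\]
Hence $D_0(t)\le\eps^{-1}e^{C\eps|t|-b_0/\eps}$. This is exponentially small for $|t|\le b\eps^{-2}$ if $b$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(iii)]
We construct an approximate solution whose residual is so small that Gronwall's lemma applies up to $t_\eps=e^{b/\eps}$. Let
\[J=\lceil(C_1+1)t_\eps\rceil,\qquad\gamma_0=t_\eps^{-3},\qquad3b<b_1,\]
where $C_1$ is the constant in Step 4. Take $\gamma$ from Proposition \ref{P:res}.

\emph{Step 1: regularity.} Let $\cX$ be the space of functions in $\mathcal H_+$ that belong to $H^2_tL^2_x\cap H^1_tH^2_x$. It embeds in the bounded continuous functions $\R\to H^2(\R^n)$. The product $w_1w_2\overline{w_3}$ is continuous on $\cX$. Indeed, $H^1_tH^2_x$ is an algebra of bounded functions, and $\pa_tw\in L^\infty_tL^2_x\cap L^2_tL^\infty_x$. By \eqref{E:trace},
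\[\|u_*\|_\cX\le C\eps^{-1/2},\qquad\|r\|_\cX\le Ce^{-b_0/\eps}.\]
Time translations commute with all terms of $\cL(z)$ except $\cB$, and $\pa_t\cB$, $\pa_t^2\cB$ are bounded. Taking difference quotients twice in $\cL(z)w=f$ bounds $\pa_tw$ and $\pa_t^2w$. The equation then bounds $\Delta w$ and $\Delta\pa_tw$. Thus, for $z$ as in Proposition \ref{P:res}, $\cL(z)^{-1}$ has norm at most $C\gamma^{-3m}$ on $\cX\oplus\overline\cX$.

\emph{Step 2: a slow time.} Expand $\cE(u_*+w)=r+Lw+N_2(w)+N(w)$, where $L$ is real linear and $N_2(w)=\sigma(2u_*|w|^2+\overline{u_*}w^2)$. We seek
\[w=e^{\theta}y(\theta),\qquad\theta=\gamma t,\qquad y(\theta)=\sum_jy_je^{\ri j\theta},\quad y_j\in\cX .\]
The norm $\|y\|:=\sum_je^{|j|/J}\|y_j\|_\cX$ satisfies the same product estimate as $\cX$, uniformly in $J$. We have $Lw=e^\theta\mathcal Ky$ with $\mathcal K=L-\ri\gamma-\ri\gamma\pa_\theta$. The equation $\mathcal Ky=f$ is equivalent to
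\[\cL(z_j)\begin{pmatrix}y_j\\ \overline{y_{-j}}\end{pmatrix}=\begin{pmatrix}f_j\\ \overline{f_{-j}}\end{pmatrix},\qquad z_j=\gamma(j-\ri).\]
Conjugating and exchanging the components transforms $\cL(z_j)$ into $\cL(z_{-j})$, so the systems for $j$ and $-j$ are consistent.

Let $\mathbb P$ be the projection on $|j|\le J^2$. For these $j$ we have $|z_j|\le C/t_\eps\le r_1\eps$. Hence $\mathcal K$ is invertible on the range of $\mathbb P$, with
\[\|\mathcal K^{-1}\|\le C\gamma^{-3m}\le Ce^{9mb/\eps}.\]

\emph{Step 3: the nonlinear problem.} The factor $e^\theta$ is not periodic, so we approximate it. Let $\arcsin_J$ be the Taylor polynomial of $\arcsin$ of degree $J$, and put
\[\beta(\theta):=\exp(\arcsin_J(\sin\theta)).\]
The Taylor coefficients of $\arcsin$ are nonnegative and sum to $\pi/2$, and $\sin\theta$ has weighted norm $e^{1/J}$. Therefore $\beta$ and $1/\beta$ have weighted norm at most $\exp(e\pi/2)$, and
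\[|\beta(\theta)-e^\theta|\le C3^{-J}\qquad\text{for }|\theta|\le\tfrac13 .\]
Consider the equation
\[y=-\mathcal K^{-1}\mathbb P\,\mathcal F(y),\qquad\mathcal F(y):=\beta^{-1}r+\beta N_2(y)+\beta^2N(y).\]
Fix $b$ with $9mb<b_0/2$. For small $\eps$ the right side is a contraction of the ball $\|y\|\le e^{-b_0/(2\eps)}$. Let $y$ be its fixed point and $\tilde u:=u_*+e^{\gamma t}y(\gamma t)$. Then
\[\cE(\tilde u)=e^\theta\Big[(e^{-\theta}-\beta^{-1})r+(e^\theta-\beta)N_2(y)+(e^{2\theta}-\beta^2)N(y)+(1-\mathbb P)\mathcal F(y)\Big].\]
For $|t|\le t_\eps$ we have $|\theta|\le\frac13$, so the first three terms are $O(3^{-J})$ in $H^2(\R^n)$. The last term contains only modes $|j|>J^2$, whose weight exceeds $e^J$. Thus, for $|t|\le t_\eps$,
\[\|\cE(\tilde u)(t)\|_{H^2}\le Ce^{-J},\qquad\|\tilde u(t)-u_*(t)\|_{H^2}\le Ce^{-b_0/(2\eps)} .\]

\emph{Step 4: the exact solution.} Let $u$ solve \eqref{E:PNLS} with $u(0)=\tilde u(0)$, and put $D_1(t)=\|e^{\ri\omega t}u(t)-\tilde u(t)\|_{H^2}$. The multiplier norm of $\tilde u(t)$ on $H^2$ is at most $1$ for small $\eps$. As long as $D_1\le1$, Duhamel's formula gives
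\[D_1(t)\le C_1\Big|\int_0^t\big(D_1(t')+e^{-J}\big)dt'\Big|,\]
with $C_1$ independent of $\eps$ and $J$. Hence $D_1(t)\le e^{C_1|t|-J}\le e^{-t_\eps}$ for $|t|\le t_\eps$. So $u$ exists on the whole interval and
\[\|u(t)-e^{-\ri\omega t}u_*(t)\|_{H^2}\le Ce^{-b_0/(2\eps)} .\]
This implies \eqref{E:est}.
\end{proof}

\section{Conclusions}
A gap opened from an isolated conical point supports gap solitons with a full disk of $O(1)$ velocities in a two dimensional medium of finite contrast. For a dense set of these velocities, exact solutions of the PNLS keep their shape up to an exponentially small error for exponentially long times.

The result has limits. The initial data are specially chosen, and no stability is claimed. The solitary waves in part (i) have frequencies in an $\eps$-independent interval of $\Omega$ next to the edge of the moving gap, although parts (ii) and (iii) apply to any nondegenerate wave in the gap. For directions that are not lattice directions, and for the exceptional speeds, only the time $b\eps^{-2}$ is proved.

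\end{document}
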